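\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\cl}[1]{\medskip\noindent\textbf{Claim #1.}}
\newcommand{\B}{\mathcal B}

\begin{document}
\title{Kempe equivalence of $(\Delta+1)$-edge-colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that all $(\Delta+1)$-edge-colourings of a simple graph with maximum degree $\Delta$ are Kempe equivalent, provided that no edge lies in more than $\Delta-4$ triangles. No assumption is made on the chromatic index. This answers a question of Mohar for all graphs except those in which two adjacent vertices share almost all of their neighbours. Complete graphs of odd order show that $\Delta-4$ cannot be replaced by $\Delta-1$.
\end{abstract}

\section{Introduction}

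Let $\phi$ be a proper $k$-edge-colouring of a finite simple graph $G$. The edges having one of two given colours form disjoint paths and even cycles, called \emph{chains}. Exchanging the two colours on one chain is a \emph{Kempe change}, or \emph{swap}. Two colourings are \emph{Kempe equivalent} if a sequence of swaps turns one into the other, and $\kappa_E(G,k)$ denotes the number of equivalence classes. The Wang--Swendsen--Koteck\'y dynamics on $k$-edge-colourings is ergodic exactly when $\kappa_E(G,k)=1$.

Write $\Delta$ for the maximum degree and $\chi'(G)$ for the chromatic index. Vizing \cite{Vi} used swaps to prove that $\chi'(G)$ is $\Delta$ (class 1) or $\Delta+1$ (class 2). Mohar \cite{Mo} showed that $\kappa_E(G,k)=1$ for $k\ge\chi'(G)+2$, and asked whether $\kappa_E(G,\Delta+1)=1$ for every graph. McDonald, Mohar and Scheide \cite{MMS} answered yes for $\Delta\le3$. They also found that the answer is no for $K_{2p-1}$ when $p\ge3$ is prime. After work of Asratian and Casselgren \cite{AC} and of Bonamy, Defrain, Klimo\v sov\'a, Lagoutte and Narboni \cite{Bo}, the following was obtained.

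\begin{theorem}[Narboni \cite{Na}]\label{thm:narboni}
For every graph $G$, $\kappa_E(G,\chi'(G)+1)=1$.
\end{theorem}

This settles Mohar's question for class 1 graphs. Its proof fixes one colour class at a time and deletes it, which lowers the maximum degree. A class 2 graph may have no matching whose deletion does this, and for such graphs Theorem~\ref{thm:narboni} needs $\Delta+2$ colours. We show that the extra colour is unnecessary unless some edge lies in nearly as many triangles as an edge of $K_{\Delta+1}$.

\begin{theorem}\label{thm:main}
Let $k\ge\max\{\Delta+1,5\}$. If every edge of $G$ lies in at most $k-5$ triangles, then $\kappa_E(G,k)=1$. In particular, if every edge lies in at most $\Delta-4$ triangles, then all $(\Delta+1)$-edge-colourings of $G$ are Kempe equivalent.
\end{theorem}

No edge lies in more than $\Delta-1$ triangles, and $K_{2p-1}$ shows that the theorem fails with that value. So the bound is within two of best possible. We do not settle the remaining cases; see Section~4.

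The proof is by induction on the number of edges. Vizing's argument turns a colouring of $G-e$ into a colouring of $G$. We prove that the Kempe class of the result does not depend on the choices made, and is not altered by a swap in $G-e$.

Several ideas come from earlier work. Lifting swaps from a subgraph is the method of \cite{MMS}. Lemma~\ref{lem:star} is proved in \cite{Na} for regular class 1 graphs. Its Claims 1 and 2 are from \cite{Bo} and \cite{Na}, and the rest of our proof is different. Lemma~\ref{lem:three} adapts the standard argument for Kierstead paths on four vertices (see \cite{SSTF}). Moving a single defect through a colouring is in the spirit of Jacobson and Matthews \cite{JM}.

\section{Recolouring at one or two vertices}

Until the proof of Theorem~\ref{thm:main}, $G$ is $(k-1)$-regular and every edge lies in at most $k-5$ triangles. Hence
\begin{equation}\label{eq:private}
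|N(v)\setminus N[w]|\ge3\qquad\text{for every edge }vw.
\end{equation}
All colourings use $k$ colours. For a pair $\Pi$ of colours, a \emph{$\Pi$-flip} swaps any set of $\Pi$-chains. Up to renaming the colours, swapping one chain is the same as swapping all the others. Two vertices are \emph{linked} in a pair of colours if they are the ends of one chain in those colours. If $x$ misses $i$, then to \emph{move} $x$ to $j$ is to swap the $\{i,j\}$-chain at $x$.

The \emph{fan} at $v$ from a colour $c$ is the sequence $z_1,z_2,\dots$ in which $vz_1$ has colour $c$ and $vz_{i+1}$ has the colour missing at $z_i$. If $z_n$ misses a colour $c'$ that $v$ misses, then $z_1\cdots z_n$ is a \emph{$v$-path} from $c$ to $c'$. To \emph{shift} it, give $vz_n,\dots,vz_1$ in turn the colours missing at $z_n,\dots,z_1$. This is a sequence of swaps, after which $v$ misses $c$. If two vertices on fans at $v$ miss the same colour, then one of them is not linked with $v$, and moving it to a colour missing at $v$ creates a $v$-path.

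Let $\theta$ be a colouring of $G-v$. Each neighbour of $v$ misses two colours, and we regard it as an edge joining them. This gives a multigraph $F_\theta$ with $k$ vertices and $k-1$ edges. A $\Pi$-flip moves \emph{ends} of these edges between the two colours of $\Pi$. Two ends are \emph{paired} for $\Pi$ if they are the extremities of one $\Pi$-chain of $G-v$. An extension of $\theta$ to $G$ chooses a \emph{used} end of each edge, with no colour chosen twice. So $\theta$ is extendable if and only if no component of $F_\theta$ has more than one cycle. Exactly one component is then a tree, and its colours are those that $v$ can miss. The following is immediate.

\begin{obs}\label{obs:tree}
If $v$ misses a colour of $\Pi$ in an extension $\phi$ of $\theta$, then every $\Pi$-flip of $\theta$ has an extension equivalent to $\phi$.
\end{obs}

\begin{lemma}\label{lem:star}
All extensions of a colouring of $G-v$ are equivalent.
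\end{lemma}

\begin{proof}
The colour missing at $v$ can be changed by shifting, so it suffices to reverse the choice of ends along one cycle $Z=z_1\cdots z_m$ of $F_\theta$. Let $z_i$ join $i$ and $i+1$ (mod $m$), and put $C=\{1,\dots,m\}$. Let $\phi(vz_i)=i$ and $\phi'(vz_i)=i+1$, with $\phi=\phi'$ elsewhere, and let $v$ miss $0$. Call $Z$ \emph{bad} if $\phi$ and $\phi'$ are inequivalent. Then $m\ge3$. Vertices not in $Z\cup\{v\}$ are \emph{outside}. A chain that contains no edge $vz_i$ and has no end in $Z$ can be swapped in both colourings, and $Z$ stays bad. Suppose $Z$ is bad, and write $z=z_1$.

\cl1 \emph{In $\phi$, the vertices $v$ and $z_{i-1}$ are linked in $\{0,i\}$.}

Otherwise move $z_{i-1}$ to $0$, shift the $v$-path $z_i\cdots z_{i-1}$, and move $v$ back to $0$. This gives $\phi'$. Consequently an outside vertex that misses a colour of $C\cup\{0\}$ can be moved to any other such colour, by way of $0$.

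\cl2 \emph{Either $z_m$ and $z_2$ are paired for $\{1,2\}$, or $z_2\cdots z_m$ is a bad cycle in some colouring.}

If they are not paired, move $z_m$ to $2$ in $\phi$, reverse the cycle $z_2\cdots z_m$, and move $z$ to $1$. This gives $\phi'$.

\cl3 \emph{Suppose they are paired. In $\phi'$ take a $z$-path from $g$ to $1$ that consists of outside vertices, of which only the last, $y$, misses a colour of $C\cup\{0\}$. If $g\in C$, then $z_1\cdots z_{g-1}$ or $z_1z_g\cdots z_m$ is a bad cycle in some colouring. If $g\notin C$, then after the path is shifted the fan at $v$ from $g$ contains a vertex missing a colour of $C$.}

Shift the path. By the pairing, the $\{1,2\}$-chain that $z$ now starts in $G-v$ meets no other end of $Z$. If $g\in C$, reverse the first cycle, move $z$ from $2$ to $1$, and reverse the second cycle. If $g\notin C$ and the conclusion fails, swaps in colours outside $C$ make $v$ and $z$ miss a common colour. Give it to $vz$, shift $z_m\cdots z_2$, move $z$ from $2$ to $1$, recolour $vz$ with $1$, and undo the swaps outside $C$. In both cases, shifting the $z$-path back and moving $y$ to $1$ gives $\phi$.

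\cl4 \emph{Let $R\supseteq C\cup\{0\}$. Follow the fans at $z$ from the colours of $R\setminus\{1,2\}$ through outside vertices that miss colours not in $R$. If they do not end at distinct vertices of $Z$, then after at most one swap, in $0$ and a colour not in $R$, one of them ends at an outside vertex missing a colour of $R$.}

If none ends in this way, there are vertices $y_1\ne y_2$ missing the same colour $d\notin R$. We may take them to be the first such vertices on the fans from two different colours of $R\cup\{d\}$. One of $v,y_1,y_2$ is not an end of the $\{0,d\}$-chain through $z$. Swap its chain. Now $v$ misses the same colour as one of the others, say $y_1$, and we rename so that this colour is $0$. If the fan to $y_1$ does not start in $R$, it starts at $d$. Then the fan to $y_2$ starts in $R$, and $y_2$ either misses $0$ or leads on to $y_1$.

\medskip
Take $R=C\cup\{0\}$. The four claims show that if $z$ is not adjacent to all of $Z-z$, then one of the shorter cycles in Claims 2 and 3 is bad. (Moving a vertex to $1$ can only permute the starting colours of the fans.) From now on let $m$ be minimum. Then every bad $m$-cycle consists of pairwise adjacent vertices, the pairing of Claim 2 holds, and
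\begin{quote}
$(*)$ with $R=C\cup\{0\}$, no fan of Claim 4 ends at an outside vertex.
\end{quote}

\cl5 \emph{No neighbour $y$ of $v$ misses $0$.}

Suppose $y$ does, and let $vy$ have colour $t$. We first show that $y$ has no neighbour in $Z$. Suppose $zy$ has colour $g$. By $(*)$, $g\notin C$. Follow the fan at $v$ from $g$ until it repeats a colour or reaches a vertex $n$ missing a colour of $C\cup\{0\}$. If $n\ne y$ misses $0$, recolour $vy$ with $0$, so that the fan reaches $y$ instead. Now move $y$ to $1$. If $n$ misses $i\in C$, we may assume by symmetry that $i\ne1$, and we then move $n$ to $0$. In every case the $z$-path $y$ contradicts Claim 3.

Next, whenever $y$ has been moved to $1$, the ends of $z$ and $z_m$ at $1$ are paired for $\{1,t\}$. Otherwise move $z_m$ to $t$ in $\phi$, and swap the chain starting $yvz_m$ in $\phi'$. This makes $z_1\cdots z_my$ a bad cycle. Since $z_2$ is not adjacent to $y$, we obtain a bad $m$-cycle by omitting $z_1$, $z_2$ or $z_3$. It contains $y$, a contradiction.

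So move $y$ to $1$ and apply Claim 4 with $R=C\cup\{0,t\}$. There are $m$ fans, so one ends at an outside vertex $y'$ missing a colour of $R$. If that colour is $t$, move $y'$ to $1$. By the pairing this avoids $v$ and $z$. By $(*)$ the fan starts at $t$. Move $y$ to $0$ and recolour $vy$ with $0$, so that $v$ misses $t$. By $(*)$, $y'$ now misses $0$. Move $y$ to $1$, and then use the pairing, with $0$ and $t$ exchanged, to move $y'$ to $1$. None of these swaps alters the fan to $y'$, so $(*)$ is contradicted.

\medskip
By Claims 1 and 5, no outside neighbour of $v$ misses a colour of $C\cup\{0\}$, and each is linked with $v$. So these $k-1-m$ vertices miss all the other colours. By \eqref{eq:private} there is $y\in N(z)\setminus N[v]$. It can therefore be moved to $0$ and then to $1$. The $z$-path $y$ contradicts Claim 3.
\end{proof}

A \emph{state} at $vw$ is a colouring $s$ of $G-vw$. It is \emph{$v$-solvable} if its restriction to $G-v$ is extendable. Equivalently, there is a $v$-path, possibly empty, from a colour missing at $w$. We then write $[s]_v$ for the class of the extensions.

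In the next two lemmas some colours are called \emph{free}, and $\B$ is a nonempty set of states at $vw$. In each member, $v$ misses exactly one free colour $b$ and $w$ misses exactly one free colour $p\ne b$. A vertex missing no free colour is \emph{blocked}, and fans at $w$ stop at the first blocked vertex. We assume that $\B$ is closed under swapping paths in two free colours.

\begin{lemma}\label{lem:three}
Suppose that in every member of $\B$:
\begin{enumerate}
\item[(i)] the fan at $w$ from $b$ ends at a blocked vertex, and this vertex is unchanged when an edge at $v$ is recoloured with $b$;
\item[(ii)] some $u\notin\{v,w\}$ misses a free colour not missing at $v$, and continues to do so after any swaps in free colours.
\end{enumerate}
Then no neighbour of $v$ joined to it by an edge of free colour misses $b$.
\end{lemma}

\begin{proof}
The vertices $u,v,w$ are pairwise linked in their free missing colours, and every unblocked vertex of the fan is linked with $w$. Otherwise one or two swaps would violate the hypotheses.

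Suppose $y$ misses $b$ and $vy$ has a free colour $t$. The fans from $b$ before recolouring $vy$, and from $t$ afterwards, share their last edge. They cannot merge through two different vertices missing the same colour, as both would be linked with $w$. So by symmetry we may assume that the fan from $b$ contains a vertex $y^*$ missing $t$. Move $y$ to $p$ and then to $t$. These chains avoid $w$, which is linked with $v$ and with $y^*$. So the fan is unchanged, and $vy$ now has colour $p$. Let $u$ miss $t'$.

Suppose $u$ is not $y^*$ and does not precede it on the fan. Then $y^*$ is linked with $u$, for otherwise moving $y^*$ to $t'$ and then to $p$ violates (i). So we can move $y$ to $t'$ and then to $b$ without affecting $v$.

In the other case $y^*$ is linked with $v$. This is clear if $y^*=u$. If $u$ precedes $y^*$ and it failed, we could move $y^*$ to $b$ and then to $p$, and shift so that $w$ misses $t'$. So we can move $y$ directly to $b$.

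In either case, recolouring $vy$ with $b$ makes $v$ miss $p$, a contradiction.
\end{proof}

Call the fans at $w$ from $b$ and from the non-free colours present at $w$ its \emph{main fans}.

\begin{lemma}\label{lem:count}
The following cannot all hold in every member of $\B$.
\begin{enumerate}
\item[(i)] The main fans are disjoint and end at blocked vertices. The set $X$ of these is unchanged when an edge at $v$ is recoloured with $b$.
\item[(ii)] Some main fan from a non-free colour starts at an unblocked vertex.
\item[(iii)] No neighbour of $v$ joined to it by an edge of non-free colour misses $b$.
\item[(iv)] With at most two exceptions, each blocked vertex outside $X$ can be moved to $b$ or $p$ within $\B$, using only $b$, $p$ and non-free colours.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose they hold. By Lemma~\ref{lem:three}, with $u$ from (ii), no neighbour of $v$ ever misses $b$. Since $v$ and $w$ are linked, no $y\in N(v)\setminus N[w]$ ever misses $p$. So such a $y$ is either an exception in (iv), or misses a free colour $d$ and is linked with $w$.

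In the latter case consider the fan at $w$ from $d$. No vertex on it can be moved to $p$, since shifting would then make $w$ and $y$ miss the same colour. Hence all unblocked vertices on these fans and on the main fans are linked with $w$, as are $v$ and the vertices $y$. They therefore miss distinct colours, and all the fans are disjoint. So each new fan ends at its own exception in $N(w)\setminus X$. This gives $|N(v)\setminus N[w]|\le2$, contrary to \eqref{eq:private}.
\end{proof}

We next compare colourings of $G-v$ that differ by a flip. An \emph{obstruction} is a colouring of $G$ in which $v$ has edges $vx$ and $vz$ coloured from $\Pi$, with the following properties. The fans $\tau=x\cdots x'$ and $\sigma=z\cdots z'$ that begin with these edges are disjoint, and first meet a vertex missing a colour of $\Pi$ at $x'\ne x$ and $z'\ne z$. In $G-v$, $x$ is paired with $x'$ and $z$ with $z'$, and the ends of $z$ and $z'$ have different colours. Finally, the extensions of the $\Pi$-flips do not all lie in one class.

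\begin{lemma}\label{lem:obstruction}
If the extendable $\Pi$-flips of a colouring $\theta$ of $G-v$ do not all give the same class, then each of their extensions is an obstruction.
\end{lemma}

\begin{proof}
Call $U\subseteq N(v)$ \emph{admissible} if $|U|\le2$, each of its vertices has an end in $\Pi$, and the other neighbours can be given distinct ends outside $\Pi$. A flip \emph{realises} $U$ if the vertices of $U$ have ends of distinct colours in $\Pi$. Colourings that agree outside $\Pi$ are equivalent. So by Lemma~\ref{lem:star} the flips realising $U$ determine one class $[U]$, and $[U]=[U']$ if some flip realises both. In particular no admissible set is realised by every flip, and all have size two.

Let $[U]\ne[U']$ and $z\in U\setminus U'$. Comparing the two choices of ends shows that the fan starting with $vz$, in an extension realising $U$, ends at some $z'\in U'\setminus U$. Moreover $U-z+z'$ is admissible. If $U$ and $U'$ are disjoint, then since no flip realises both, two chains pair $U$ with $U'$, and exactly one joins ends of equal colour. Choose $z$ on that one. Then $U-z+z'$ is realised by some flip. So we may assume $U=\{x,z\}$ and $U'=\{x,z'\}$. Again since no flip realises both, $x$ has only one end in $\Pi$, and $z,z'$ are paired with ends of different colours.

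Consider the fan starting with $vx$. It does not reach the colour missing at $v$, or $\{z\}$ would be admissible. It does not meet $\sigma$, or $\{z,z'\}$ would be admissible and realised by every flip. If it repeats a colour, one swap turns it into a $v$-path. That swap avoids the colours of $\sigma$ and can be made in both classes, so this too is impossible. Hence it ends at a vertex $x'$ missing a colour of $\Pi$. If $x$ and $x'$ were not paired, then $[\{x,z\}]=[\{x',z'\}]=[\{x,z'\}]$. So they are paired. The admissible sets are now exactly the four in $\{x,x'\}\times\{z,z'\}$, and the description applies to every extension.
\end{proof}

Call an obstruction \emph{odd} if the ends of $x$ and $x'$ have the same colour, and \emph{even} otherwise. In both cases the two admissible sets containing $x$ give different classes, as do the two containing $x'$. In the even case so do the two containing $z$.

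One construction will be needed twice. Let $s$ be a state in which $v$ misses $b,j$ and $w$ misses $a,p$, four different colours. Suppose the fan $\rho$ at $w$ from $j$ ends at a vertex $z$ missing $j$, and no vertex of $\rho$ misses $a$, $b$ or $p$. If $v$ and $w$ are not linked in $\{j,a\}$, move $w$ from $a$ to $j$. Otherwise move $z$ to $a$ and shift $\rho$. Then colour $vw$ with $j$, and call the result $\xi(s)$. A swap that avoids $a$ and the colours missing on $\rho$ commutes with this construction.

\begin{lemma}\label{lem:xi}
Suppose also that $s$ has a $v$-path from $p$ to $j$. Suppose the fan at $v$ from $a$ reaches a vertex $n$ missing $p$, through vertices that are not on $\rho$ and miss none of $a,b,j$. Then $\xi(s)\in[s]_v$.
\end{lemma}

\begin{proof}
One of $w,n$ is not linked with $v$ in $\{p,b\}$. Move it to $b$. This preserves the class of $\xi(s)$ and, by Observation~\ref{obs:tree}, the class $[s]_v$. If $w$ now misses $b$, colour $vw$ with $b$, carry out the construction, and recolour $vw$ with $j$.

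Otherwise the fan from $a$ is a $v$-path to $b$. Shift it in $\xi(s)$ to obtain $\psi_1$. Shift it in $s$ and colour $vw$ with $a$ to obtain $\psi_2\in[s]_v$. If $v$ and $w$ were not linked in $\{j,a\}$, then $\psi_1$ and $\psi_2$ differ by one swap. If they were, then moving $z$ to $a$ in $\psi_2$ makes the two agree on $G-w$, and Lemma~\ref{lem:star} applies.
\end{proof}

\begin{lemma}\label{lem:flip}
If two extendable colourings of $G-v$ differ by a flip, then their extensions are equivalent.
\end{lemma}

\begin{proof}
Otherwise choose an obstruction $\phi$ with $m=|\sigma|$ minimum and, subject to this, with as many edges coloured from $\Pi$ as possible. Let $v$ miss $0$. By the \emph{colours} of $\sigma$ or $\tau$ we mean those outside $\Pi$ that their vertices miss.

\cl1 \emph{No neighbour $y$ of $x$ other than $x',z'$ misses a colour of $\Pi$.}

In the two classes given by $\{x',z\}$ and $\{x',z'\}$, the vertex $x$ misses a colour of $\Pi$. Move $y$ to that colour and recolour $xy$ with it. By Lemma~\ref{lem:obstruction} we obtain an obstruction with the same $\sigma$ and one more edge coloured from $\Pi$.

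\cl2 \emph{Each vertex of $\sigma\cup\tau$ missing a colour outside $\Pi$ is linked with $v$.}

Otherwise move it to $0$. Both classes survive by Observation~\ref{obs:tree}, and a set of size one becomes admissible. So any other vertex that misses $0$ or a colour of $\sigma\cup\tau$ can be moved among these colours by way of $0$.

\cl3 \emph{No neighbour $y$ of $x$ misses the same colour as $x$.}

The edge $xy$ cannot have a colour of $\Pi$ or of $\sigma$, since recolouring it would keep both classes and destroy the obstruction. For the other colours we apply Lemma~\ref{lem:three}, with $x,v$ in the roles of $v,w$. Let $\B$ consist of the obstructions having the same edges coloured from $\Pi$ as $\phi$, with $vx$ uncoloured. Condition (i) holds because $\tau$ always ends at $x'$.

Suppose the obstruction is even. Let all colours outside $\Pi$ be free, and take $u=z$. In this setting the proof of Lemma~\ref{lem:three} never swaps a path joining a vertex of $\sigma$ to a vertex of $\tau$. So it suffices to check closure for other paths $P$.

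If $P$ ends at $v$, use Observation~\ref{obs:tree}. If $P$ avoids $v$, then it has an end on at most one of the two fans. Both classes have representatives in which that fan is coloured as in $\phi$, and $P$ can be swapped in both. If $P$ passes through $v$, swap all the other chains instead. None of these joins $\sigma$ to $\tau$. For otherwise $P$ would contain a chain of $G-v$ with just one end on $\sigma\cup\tau$. Using the representatives in which that end is not used, we could swap it in both classes and make the two fans meet.

Suppose the obstruction is odd. Now restrict $\B$ to obstructions with the same $\sigma$, and let the free colours be those not in $\Pi$ and not of $\sigma$. Closure is clear. Write $\Pi=\{p,q\}$, with the ends of $x,x',z'$ at $p$. The two classes differ by swapping the chain $Q$ of $G-v$ from $x$ to $x'$. In any member, consider the edges $xu$ that have a colour $j$ of $\sigma$.

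If $u=x'$, recolour $xx'$ in $G-v$, with $p$ in one class and with $q$ in the other. Both results are extendable, and they differ by swapping the cycle $Q+xx'$. So one of the two recolourings changes the class. This gives an obstruction for $\{p,j\}$ or $\{q,j\}$ whose $\sigma$ is a proper part of ours, a contradiction.

Suppose all these edges end in $\sigma$. Uncolour $vx$ and shift one edge of the $v$-path $\sigma$ in reverse, so that $v$ misses $0$ and a colour $j$ of $\sigma$. In the resulting state $s$, the fan at $x$ from $j$ stays in $\sigma$ and returns to $j$. Let $s'$ arise from $s$ by swapping $Q$. Lemma~\ref{lem:xi} applies to both states, with $\tau$ as the fan at $v$. As $\xi(s)$ and $\xi(s')$ are equivalent, the two classes coincide, a contradiction.

So some $u$ lies outside $\sigma\cup\{x'\}$. It never misses the same colour as $x$, as noted above. By Claims 1 and 2 it misses a free colour. Thus (ii) holds, and the claim follows.

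\medskip
By Claims 2 and 3, the vertices of $N[x]$ that miss colours outside $\Pi$ are, apart from $v$ itself, linked with $v$. So they miss distinct colours. By Claim 1 there are $k-2$ of them, and $x',z'\in N(x)$. Hence they miss all the colours outside $\Pi$, and $N[x]$ contains $\sigma\cup\tau$.

Take $y\in N(x')\setminus N[x]$. Claims 1 and 3 hold equally for $x'$, in the colouring given by $\{x',z\}$. So $y$ misses a colour outside $\Pi$. Move it to $0$, and then to the colour of $vx'$ in $\phi$. This contradicts Claim 3 for $x'$.
\end{proof}

Call a pair of colours \emph{direct} in a state if $v$ misses one, $w$ misses the other, and $v,w$ are not linked in it. One swap then allows $vw$ to be coloured. By Lemma~\ref{lem:flip}, all flips in that pair that are solvable at $v$ or at $w$ give the same class.

\begin{lemma}\label{lem:two}
If a state $s$ at $vw$ is both $v$-solvable and $w$-solvable, then $[s]_v=[s]_w$.
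\end{lemma}

\begin{proof}
Choose a counterexample and a $v$-path $Z=z_1\cdots z_m$ from a colour missing at $w$, with $m$ minimum over both ends of the edge. Let $v$ miss $b,c$ and $w$ miss $a,p$. These colours are distinct and no pair is direct. Let $Z$ go from $p$ to $c$, and let $z_h$ miss $j_h$, so that $j_m=c$. By Lemma~\ref{lem:flip} at $w$, we have $m\ge2$. Let $s_h$ be obtained by shifting $z_{h+1}\cdots z_m$.

\cl1 \emph{A $w$-path that avoids $Z$ and starts at $b$ or some $j_h$ must go from $c$ to $p$.}

Let $s'$ be the result of shifting it. If it ends at $a$, the shift can also be made after $Z$ is shifted and $vw$ is coloured $p$. So $s'$ is a counterexample with smaller $m$. If it goes from $b$ to $p$, colour $vw$ with $b$ in $s'$ and shift $Z$. The result agrees on $G-w$ with a member of $[s]_v$, a contradiction. If it goes from $j_h$ to $p$ with $h<m$, then minimality gives
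\[[s]_w=[s']_w=[s']_v=[s_h]_w=[s_h]_v=[s]_v.\]

The last part of a $w$-path is therefore a $w$-path $Z'$ from $c$ to $p$ that avoids $Z$ and the colours $b,j_1,\dots,j_{m-1}$. Let $z'$ be its last vertex. Call a colour \emph{free} if no vertex of $Z\cup Z'$ misses it. Let $\B$ be the set of counterexamples with the same $Z$ and $Z'$, and call a vertex \emph{outside} if it is not in $Z\cup Z'\cup\{v,w\}$.

For $h<m$, the vertex $z_h$ is linked with $v$ in $\{j_h,b\}$, by minimality. Each vertex of $Z'-z'$ is linked with $w$ in its missing colour and $a$, by Claim 1. So every blocked outside vertex can be moved to $a$ or $b$ within $\B$, with at most two exceptions. These are the vertex linked with $z'$ in $\{p,b\}$ and the vertex linked with $z_m$ in $\{c,a\}$. Outside vertices can also be moved between $a$ and $b$.

\cl2 \emph{The fans at $w$ from $b,j_1,\dots,j_{m-1}$ are disjoint and end in $Z$. The fans at $v$ from $a$ and from the colours missing on $Z'-z'$ are disjoint, and each ends in $Z'$ or at an outside vertex missing $p$ or $c$.}

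Here fans stop at the first blocked vertex. If the first statement fails, the moves just described, or one swap for a repeated colour, give a $w$-path contrary to Claim 1. (On reaching $c$ or a colour missing on $Z'$, continue along $Z'$.)

If the second fails, we similarly get a $v$-path of outside vertices from one of the starting colours $g$ to $b$. Shifting it preserves both classes. Then shift part of $Z'$, if necessary, so that $w$ misses $g$. Colour $vw$ with $g$ and shift $Z$. The result lies in $[s]_w$ and agrees on $G-w$ with a member of $[s]_v$, a contradiction.

\medskip
Thus (i), (iii) and (iv) of Lemma~\ref{lem:count} hold, with $X=Z\cup Z'$. So (ii) fails in some member, which we take as $s$. There the edges at $w$ coloured $j_1,\dots,j_{m-1}$ all end in $Z$.

Shifting both $Z$ and $Z'$ gives another counterexample, in which $\{p,c\}$ is not direct. Hence $z_m$ and $z'$ are linked in $\{p,c\}$ in $s$, as are $v$ and $w$. So outside vertices can be moved between $p$ and $c$ without changing either class.

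Let $s_1'$ arise from $s_1$ by shifting $Z'$. In both states the fan at $w$ from $j_1$ stays in $Z$ and returns to $j_1$, and $\xi(s_1)$ is equivalent to $\xi(s_1')$. By Claim 2, the fan at $v$ from $a$, continued through $Z'$, reaches a vertex missing $p$ or $c$. After moving an outside vertex if necessary, this colour is $p$ in $s_1$ and $c$ in $s_1'$. Lemma~\ref{lem:xi} now gives $\xi(s_1)\in[s]_v$ and $\xi(s_1')\in[s_1']_v=[s]_w$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $s$ be a state at $vw$ that is not $v$-solvable, and let $\theta$ be its restriction to $G-v$. We call $(v,\theta)$ a \emph{node}. Two components of $F_\theta$ are trees, and $v$ misses one colour in each. One component has one more edge than it has vertices. Repeatedly deleting its leaves yields the \emph{core}, which contains $w$.

The core is a \emph{figure-eight} (two loops through one colour), a \emph{theta} (three paths joining two colours), or a \emph{dumbbell} (two loops joined by a bar). Here a loop means a cycle of $F_\theta$. Colours of degree at least three in the core are \emph{branch} colours. Every core edge can serve as the uncoloured edge of a state restricting to $\theta$, with either direction on the cycles that remain.

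Let $q$ be a branch colour and $r$ a colour in a tree. Any $\{q,r\}$-flip that separates the core ends at $q$ is extendable. Such a flip exists, because a chain contains at most two of these ends. If $v$ misses $r$, it can be made by moving a vertex that misses $q$ and is not linked with $v$. By Lemma~\ref{lem:flip} all extendable $\{q,r\}$-flips give one class, denoted $[q,r]_v$.

\begin{lemma}\label{lem:track}
Let $v$ miss $r,r'$ in $s$, and let $q$ be a branch colour. Let $s_1$ be a flip of $s$ in a pair disjoint from $\{q,r\}$. Suppose that
\begin{enumerate}
\item[(a)] the pair contains $r'$, or
\item[(b)] the core is a figure-eight.
\end{enumerate}
Then some $\{q,r\}$-flip of $s_1$ is $v$-solvable with class $[q,r]_v$. In case (b), any flip that moves exactly two core ends from $q$ to $r$ will do.
\end{lemma}

\begin{proof}
The two flips commute. In (a), $r'$ stays in a tree after the $\{q,r\}$-flip, and Observation~\ref{obs:tree} applies.

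In (b), a flip moving exactly two core ends exists, and after it every core edge lies on a cycle. By renaming, assume that $s$ and $s_1$ agree at $v$. Then only unused ends move, and at most one core end of each colour is unused. If one core end moves, direct its cycle so that this end is not used. If two move, they exchange colours, and the core edges still form cycles. All other edges keep their used ends. So the result is extendable, and Lemma~\ref{lem:flip} applies.
\end{proof}

By (a), every extendable $\{d,r'\}$-flip with $d\notin\{q,r\}$ has class $[q,r]_v$. Our aim is to show that $[q,r]_v=[q,r']_v$.

\begin{lemma}\label{lem:transport}
Suppose the core at $v$ is a figure-eight with branch colour $q$. Let $w$ miss $q,p$, let $v$ miss $b,c$, and put $\Pi=\{q,c\}$. Let $x,x'$ be the other two vertices of the core that miss $q$ in $s$.
\begin{enumerate}
\item[(a)] If $s$ is not $w$-solvable and $d\ne c$ is a branch colour at $w$, then $[q,c]_v=[d,p]_w$.
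\item[(b)] Suppose some $\Pi$-flip of $s$ is $w$-solvable with a class other than $[q,c]_v$. Then $v,w$ are linked in $\Pi$, and so are $x,x'$. The fans at $w$ from $b$ and $c$, followed to the first vertex missing a colour of $\Pi$, are disjoint and end at $x$ and $x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Pi$ is direct, both parts follow from Lemmas~\ref{lem:flip} and~\ref{lem:track}(a). So let $v,w$ be linked. Then moving $x$ and $x'$ to $c$ affects neither $v$ nor $w$.

For (a), make a $\{d,p\}$-swap that solves the state at $w$, and then move $x,x'$ to $c$. The result is $w$-solvable with class $[d,p]_w$ by Observation~\ref{obs:tree}. It is $v$-solvable with class $[q,c]_v$ by Lemma~\ref{lem:track}(b). Apply Lemma~\ref{lem:two}.

For (b), the same argument gives a contradiction if one of the two fans reaches $p$, or if they repeat a colour. So they end at distinct vertices missing colours of $\Pi$. Unless these are $x,x'$ and are linked, some flip makes one of them miss $q$ and one of $x,x'$ miss $c$. This contradicts Lemmas~\ref{lem:flip} and~\ref{lem:two}.
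\end{proof}

\begin{lemma}\label{lem:eight}
In the situation of Lemma~\ref{lem:transport}, if $s$ is $w$-solvable then $[s]_w=[q,b]_v=[q,c]_v$.
\end{lemma}

\begin{proof}
Call $s$ \emph{critical for $c$} if it is $w$-solvable and $[s]_w\ne[q,c]_v$, and suppose that it is. An \emph{exit} is a vertex other than $v,w$ that misses a colour of $\Pi$. Say that $v$, or $w$, is \emph{tight} if its fans from the two colours missing at the other vertex are disjoint and have $x$ and $x'$ as first exits. Both are tight in $s$. Moving $x,x'$ to $c$ exchanges the roles of $v$ and $w$.

By Lemma~\ref{lem:track}(b), both classes survive any one swap in colours outside $\Pi$. This has two consequences. First, by Lemma~\ref{lem:transport}(b), the new state is critical if $v$ or $w$ is still tight. Second, by Lemma~\ref{lem:two}, no such swap turns one of the four fans into a path ending at $b$ (for $v$) or $p$ (for $w$). Hence $w$ and the non-exits on the fans at $v$ are linked with $v$ through $b$. Likewise $v$ and the non-exits on the fans at $w$ are linked with $w$ through $p$.

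Let $L$ be the loop at $v$ that does not contain $w$. Let $s^\circ$ be the state with $L$ reversed. The pair $\Pi$ is direct in $s^\circ$.

\cl1 \emph{Suppose a fan at $w$ from $b$ or $c$ in $s^\circ$ contains an exit, and let $n$ be the first. If $n$ misses $q$, then $s$ or $s^\circ$ is critical for $b$. If neither fan contains an exit, the same conclusion holds after at most one $\{b,p\}$-swap that avoids $v$ and $w$.}

If $s^\circ$ is $w$-solvable, its class is $[q,c]_v\ne[s]_w$, and $[q,b]_v$ differs from one of these two. This covers the first statement. Otherwise $w$ has a branch colour $d\ne c$ in $s^\circ$. If $d\ne b$, then Lemma~\ref{lem:transport}(a) gives $[q,b]_v=[q,c]_v\ne[s]_w$. If $d=b$, move a vertex other than $v$ of the core at $w$ from $b$ to $p$. This makes $s^\circ$ solvable at $w$ and keeps $s$ critical.

Note that if $n$ misses $c$, its $\Pi$-chain avoids $v$, $w$ and the core at $v$. So it can be moved to $q$, and $s$ stays critical.

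\cl2 \emph{In a state critical for $c$, no neighbour $y$ of $v$ misses $b$.}

Suppose $y$ does, and let $vy$ have colour $t$. Recolouring $vy$ keeps $v$ tight, so the fan at $w$ from $t$ then ends at the same exit as the fan from $b$ did. As in Lemma~\ref{lem:three}, we may assume that the fan from $b$ contains a vertex $y^*$ missing $t$. Move $y$ to $p$ and then to $t$. The fans at $w$ are unchanged, so the state stays critical. Now $y$ misses $t$ and follows $w$ on its loop at $v$.

Use Claim 1 to obtain a state $s^*$ critical for $b$. This changes neither the core at $v$ nor the edges and missing colours along the fan from $b$ to $y^*$, except that $L$ may be reversed. In $s^*$ the roles of $b$ and $c$ are exchanged, so $v$ is linked with $y$ in $\{t,c\}$ and with $w$ in $\{p,c\}$. Move $y^*$ to $c$ and then to $p$. As $v$ stays tight, the state stays critical for $b$.

Let $g$ be the last colour before $y^*$, on the old fan from $b$, that is $b$ or lies on $L$. The part of the fan from $g$ to $y^*$ avoids $L$ and is now a $w$-path to $p$. If $g=b$, then $w$ is not tight, a contradiction. Otherwise shift this path one edge at a time. Since $w$ stays tight, each state is critical for $b$. At the end $w$ misses a colour of $L$ other than $q$, so $v$ is not tight. This proves the claim.

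\medskip
Let $y\notin\{x,x'\}$ be an exit adjacent to $v$. Unless $y$ lies on the $\Pi$-chain of the vertex $n$ in Claim 1, we can make $y$ miss $c$ in a state critical for $b$. That contradicts Claim 2. So all such exits lie on one chain, which has an end adjacent to $w$. By symmetry, all exits other than $x,x'$ that are adjacent to $w$ also lie on one chain. It follows that $N(v)\cup N(w)$ contains at most four exits.

By Claim 2, each non-exit in $N(v)$ is linked with $v$, and each non-exit in $N(w)$ is linked with $w$. Suppose $y\in N(v)$ and $y'\in N(w)$ were distinct and missed the same colour outside $\Pi$. Then we could move $y'$ to $b$ and then to $p$, contrary to Claim 2 for $w$. So the non-exits of $N[v]\cup N[w]$ miss distinct colours outside $\Pi$. This gives $|N[v]\cup N[w]|\le k+2$, contrary to \eqref{eq:private}.
\end{proof}

\begin{lemma}\label{lem:unique}
For every node, the class $[q,r]_v$ is independent of the branch colour $q$ and the tree colour $r$.
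\end{lemma}

\begin{proof}
Fix colours $r,r'$ in different trees, and consider only states in which $v$ misses them. Call the node, with this choice, \emph{ambiguous} if $[q,r]_v\ne[q,r']_v$. By Lemma~\ref{lem:track}(a) this does not depend on $q$, and it suffices to show that no node is ambiguous. A \emph{terminal} at $q$ is a core edge with an end at $q$.

\cl1 \emph{Let the node at $v$ be ambiguous, and let $w$ be a terminal at $q$ that misses $q,h$ in a state at $vw$. Suppose the core is a figure-eight, or both $\{q,r\}$ and $\{q,r'\}$ are direct. Then the state gives an ambiguous node at $w$, whose branch colours lie in $\{r,r'\}$.}

By Lemma~\ref{lem:eight} or Lemma~\ref{lem:flip}, the state is not $w$-solvable. By Lemma~\ref{lem:transport} or Lemma~\ref{lem:track}(a), a branch colour $d\notin\{r,r'\}$ would make both classes at $v$ equal to $[d,h]_w$. By the same lemmas, if $r$ is a branch colour at $w$, then $[r,q]_w=[q,r]_v$ and $[r,h]_w=[q,r']_v$.

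\cl2 \emph{Let the node at $v$ be an ambiguous figure-eight.}
\begin{enumerate}
\item[(a)] \emph{If one terminal, in some state, has $r'$ as a branch colour, then every terminal in every state does. We then say that the node has \textbf{type} $r'$.}
\item[(b)] \emph{If the two core ends at a non-branch colour $j$ are not paired for $\{j,r\}$, then the node does not have type $r'$.}
\end{enumerate}

Put $A=[q,r]_v$ and $B=[q,r']_v$. Let a terminal $w$ miss $q,h$, and let $\theta_1$ be an $\{r',h\}$-flip that makes its state $w$-solvable. The flip $\theta_1$ is either extendable or again a figure-eight. By Lemma~\ref{lem:track}(a), together with Lemma~\ref{lem:two} or Lemma~\ref{lem:eight}, the class at $w$ is $A$. Moreover $\theta_1$ has class $A$ if it is extendable, and otherwise both of its classes are $A$. This reasoning does not use ambiguity.

For (a), suppose $w$ has branch colour $r'$, so that $\theta_1$ exists. Suppose a terminal $y$ on the other loop, missing $q,h'$, does not. Then the core at $y$ is a figure-eight with branch colour $r$, and $[r,h']_y=B$. By Lemma~\ref{lem:track}(b) at $y$, some $\{r,h'\}$-flip of $\theta_1$ is $y$-solvable with class $B$. But this class is $A$. If $\theta_1$ is extendable, this follows from Observation~\ref{obs:tree} and Lemma~\ref{lem:two}. If not, it follows from the previous paragraph applied to $\theta_1$ and $y$. So the property passes from either loop to the other, which proves (a).

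For (b), suppose the node has type $r'$, and take $w$ on the loop that does not contain $j$. A $\{j,r\}$-flip separating the two ends at $j$ is extendable with class $B$. By Observation~\ref{obs:tree}, so is the same flip of $\theta_1$. But every extendable $\{j,r\}$-flip of $\theta_1$ has class $A$. This proves the claim.

\medskip
By Claim 1, an ambiguous figure-eight has at least one type. Suppose that ambiguous nodes exist. Choose one, at $v$ with tree colours $r,r'$, together with a branch colour $q$ and a terminal $w$ at $q$. If the core is a figure-eight, require it to have type $r$. Subject to this, let the $\{q,r\}$-chain $P$ of $G-v$ at $w$ be as short as possible.

We first arrange a state at $vw$ in which $\{q,r\}$ is direct and Claim 1 applies. Note that a pair is direct exactly when $w$ is not paired with the used end at $q$. For a figure-eight, choose the direction of the other loop accordingly.

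For a theta, any of the three terminals at $q$ can be uncoloured while either of the others is used. Some terminal is paired with $w$ for neither $\{q,r\}$ nor $\{q,r'\}$, unless $w$ is paired with one for each. In that case replace $w$ by the other end of $P$, which is paired with the third terminal for neither.

For a dumbbell, let $x_1,x_2$ be the terminals at $q$ on the loop, and $x_3$ the one on the bar. Either member of $\{x_i,x_3\}$ can be uncoloured while the other is used. If $x_1,x_2$ are paired for $\{q,r\}$ or $\{q,r'\}$, then one of these two sets contains an end of $P$ and is paired for neither, as required.

Otherwise let $q'$ be the other branch colour, and let $i\ne q$ be a colour on the loop at $q$. There are three core ends at $q'$ and two at $i$. So we can swap a $\{q',i\}$-chain of $G-v$ that contains a core end at $q'$ and none at $i$. This does not change $P$. The flips separating $x_1$ from $x_2$ remain extendable, so by Lemma~\ref{lem:flip} the new node is ambiguous. Its core is either a theta with the same terminals at $q$, or a figure-eight in which $q$ is not a branch colour. The latter has no type by Claim 2(b), so we are in the theta case.

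By Claim 1, we now have an ambiguous node at $w$. Let $w$ miss $q,h$. We show that $r$ is a branch colour at $w$. This holds by the choice of type if the core at $v$ is a figure-eight. Suppose instead that $v$ has two branch colours, and that the core at $w$ is a figure-eight with branch colour $r'$. By Claim 1 applied at $w$, the branch colours at $v$ are $q$ and $h$. So the node at $w$ has type $h$. As $\{q,r\}$ is direct, this contradicts Claim 2(b).

Thus $r$ is a branch colour at $w$. If the core at $w$ is a figure-eight, it has type $q$, because $v$ is one of its terminals. The second vertex of $P$ is a terminal at $r$ for this node, and its $\{q,r\}$-chain in $G-w$ is $P-w$. This contradicts the choice of $P$.
\end{proof}

Define $\lambda_v(s)$ to be $[s]_v$ if $s$ is $v$-solvable, and the class given by Lemma~\ref{lem:unique} otherwise. A flip can make a node extendable only if its pair consists of a tree colour and a core colour. So Lemmas~\ref{lem:flip}, \ref{lem:track}(a) and~\ref{lem:unique} give the following.

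\begin{obs}\label{obs:lambda}
A flip of a state preserves $\lambda_v$ if the state is $v$-solvable before or after the flip, or if $v$ misses exactly one colour of the pair.
\end{obs}

\begin{lemma}\label{lem:solvable}
If a state $s$ at $vw$ is $w$-solvable, then $\lambda_v(s)=[s]_w$.
\end{lemma}

\begin{proof}
We use induction on the length of a $w$-path from a colour missing at $v$. By Lemma~\ref{lem:two}, we may assume that $s$ is not $v$-solvable. Let the last vertex $z$ of the path miss $j$. If $j$ is the only branch colour at $v$, apply Lemma~\ref{lem:eight}.

Otherwise take a branch colour $q\ne j$, a colour $r$ missing at $v$, and a $v$-solvable $\{q,r\}$-flip $s'$. Recolour $wz$ with $j$ in both $s$ and $s'$. The results again differ by a $\{q,r\}$-flip. By Observation~\ref{obs:lambda}, all four states have the same $\lambda_v$. The recoloured $s$ has a shorter $w$-path, so induction applies.
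\end{proof}

\begin{lemma}\label{lem:ends}
For every state $s$ at $vw$, we have $\lambda_v(s)=\lambda_w(s)$.
\end{lemma}

\begin{proof}
Call $s$ \emph{bad} otherwise. A bad state is solvable at neither end and has no direct pair. Let $v$ miss $b,c$ and $w$ miss $a,p$. Let $q$ be a branch colour at $v$, and put $\Pi=\{q,b\}$. By Lemma~\ref{lem:solvable}, every $v$-solvable $\Pi$-flip changes $\lambda_w$, and the same holds for $\{q,c\}$. So $q\notin\{a,p\}$, by Observation~\ref{obs:lambda}. Thus
\begin{quote}
$(**)$ a state is not bad if one end misses a branch colour of the other.
\end{quote}
In particular, no vertex on the fans at $w$ from $b$ and $c$ misses $b$ or $c$.

Follow each of these fans until it meets a vertex missing $q$. If some colour is repeated earlier, one swap creates a $w$-path that avoids $q$. It starts at $c$, say, and survives all $\Pi$-flips. These then preserve $\lambda_w$, a contradiction. So the fans from $c$ and $b$ end at distinct vertices $y_1$ and $y_2$, and $q$ is a branch colour at $w$.

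\cl1 \emph{Let $s'$ be a $\Pi$-flip that agrees with $s$ at $w$ and changes $\lambda_w$. Then the core at $w$ in $s$ is a figure-eight. If $y_3$ is its third vertex missing $q$, then in $s'$ the vertex $y_1$ misses $b$ while $v,y_2,y_3$ miss $q$.}

The state $s'$ is not $w$-solvable. In both $s$ and $s'$, pass the uncoloured edge along the fan from $c$ to $wy_1$. By Observation~\ref{obs:lambda}, the two resulting states have the same $\lambda_{y_1}$. So by $(**)$, the colour of $\Pi$ missing at $y_1$ in $s'$ is not a branch colour at $w$. Hence $v$ and $y_1$ miss different colours of $\Pi$. Each of these colours still carries at least two ends of the old core edges.

If $w$ had a second branch colour in $s$, it would therefore be a branch colour in $s'$ with the same core ends. One flip separating these would solve both states, and $\lambda_w$ would be unchanged. So the core is a figure-eight, and $v,y_2,y_3$ all miss the colour of $\Pi$ that $y_1$ does not.

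Suppose this colour is $b$. Then in both states we can pass the uncoloured edge to $wy_1$, colour $wy_1$ with $q$, and continue along the other loop to $wy_3$. In both, $y_3$ misses a branch colour of $w$, and exactly one colour of $\Pi$. So $\lambda_w$ is again unchanged. This proves the claim.

\medskip
By symmetry the core at $v$ is also a figure-eight, with branch colour $q$. Three of its vertices miss $q$. Moving to $b$ one that is not linked with $v$ makes the state $v$-solvable. By Claim 1, its chain must pass through $w$ and have ends $y_2,y_3$. Repeating this with $c$ in place of $b$, we see that the three vertices are $y_1,y_2,y_3$. Also $v$ is linked with $y_1$ in $\Pi$.

Now let all colours except $q,c,a$ be free, and let $\B$ be the set of bad states with these non-free colours in these roles. By Lemma~\ref{lem:track}(b), $\B$ is closed under swaps in free colours. Conditions (i)--(iii) of Lemma~\ref{lem:count} hold with $X=\{y_1,y_2,y_3\}$, since both cores are figure-eights. A vertex outside $X$ that misses $q$ can be moved to $b$, by Claim 1 and Observation~\ref{obs:lambda}. A blocked vertex missing $c$ or $a$ can be moved to $p$ or $b$, respectively, by Observation~\ref{obs:lambda}. So (iv) holds too, a contradiction.
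\end{proof}

We may now write $\lambda(s)$ for the common value.

\begin{lemma}\label{lem:invariant}
If two states $s,s'$ at $vw$ differ by a $\Pi$-flip, then $\lambda(s)=\lambda(s')$.
\end{lemma}

\begin{proof}
If $v$ misses the colour of an edge $wx$, we may give that colour to $vw$ and uncolour $wx$. This step does not change the colouring of $G-w$, so it preserves $\lambda$. By the proof of Vizing's theorem, some sequence of such steps, along a fan and then a chain, leads from $s$ to a state whose two ends miss a common colour.

Follow this sequence. Suppose neither end of the uncoloured edge misses exactly one colour of $\Pi$. Then the next step can also be made from $s'$, with the same edge, and the results still differ by a $\Pi$-flip. We therefore reach either a state in which one end misses exactly one colour of $\Pi$, or a solvable state. In both cases Observation~\ref{obs:lambda} applies.
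\end{proof}

We can now prove the main result. The graph is no longer assumed to be regular.

\medskip\noindent\textbf{Theorem \ref{thm:main}.} \emph{Let $k\ge\max\{\Delta+1,5\}$. If every edge of $G$ lies in at most $k-5$ triangles, then $\kappa_E(G,k)=1$.}

\begin{proof}
Fix $k$ and use induction on $|E(G)|$. Let $\phi,\psi$ be colourings of $G$, and let $e$ be an edge. By induction, a sequence of swaps in $G-e$ takes the restriction of $\phi$ to that of $\psi$. We reproduce this sequence in a regular supergraph.

Attach pendant edges until every vertex of $G$ has degree $k-1$, and extend $\phi$ to them. Make the swaps one at a time, letting each chain run into the attached trees. After each swap, attach $k-2$ new pendant edges to every leaf, avoiding the at most two colours that its edge has had. This does not disturb the earlier swaps. At the end, one more swap into a tree at each end of $e$, if needed and followed by the same attachment, makes $\psi(e)$ missing there.

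The edges at the final leaves are never recoloured. Repeatedly take two copies of the graph, coloured as at the start, and join corresponding vertices of degree less than $k-1$ with a missing colour. This produces a $(k-1)$-regular graph $G^+$ with no new triangles except copies of old ones. It has colourings $\phi^+,\psi^+$ that extend $\phi,\psi$ and are equivalent on $G^+-e$.

By Lemma~\ref{lem:invariant}, their restrictions to $G^+-e$ have the same value of $\lambda$. These values are the classes of $\phi^+$ and $\psi^+$, so the two colourings are equivalent. A swap in $G^+$ restricts to a sequence of swaps in $G$. Hence $\phi$ and $\psi$ are equivalent.
\end{proof}

\section{Edges in many triangles}

Theorem~\ref{thm:main} falls short of a full answer to Mohar's question. Together with Theorem~\ref{thm:narboni}, it shows that a graph with $\kappa_E(G,\Delta+1)>1$ is of class 2 and has an edge in at least $\Delta-3$ triangles. We expect that the only connected examples are complete graphs of odd order, but we have not proved this. The hypothesis on triangles enters only through \eqref{eq:private}. Lemmas~\ref{lem:star} and~\ref{lem:flip} need just one vertex in $N(v)\setminus N[w]$, while Lemmas~\ref{lem:count} and~\ref{lem:eight} use three.

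\end{document}
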